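\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Positive bands and cyclic branched covers of transverse knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harvey, Kawamuro and Plamenevskaya asked whether transverse knots with the same topological type and self-linking number have contactomorphic cyclic branched covers. We show that the answer is no, for all degrees at once. We construct pairs of such knots, of hyperbolic type, for which every cyclic branched cover of one knot is tight and every cyclic branched cover of the other is overtwisted. We also construct arbitrarily large families of strongly quasipositive examples, whose covers are Stein fillable and pairwise distinct. It follows that transverse knots with the same classical invariants need not be flype equivalent.
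\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A transverse knot in the standard contact $3$-sphere induces a contact structure on each of its cyclic branched covers. These contact manifolds are invariants of the transverse knot. An invariant is called \emph{effective} if it distinguishes two transverse knots with the same topological type and self-linking number.

In this paper we prove that the cyclic branched cover of each degree $n\geq 2$ is effective. We give two kinds of examples:
\begin{itemize}
\item hyperbolic knots whose covers are distinguished by tightness, and
\item strongly quasipositive knots whose covers are distinguished by universal tightness.
\end{itemize}

\subsection{Notation and conventions}

Links are oriented, and transverse links are positively transverse. The letter $\K$ denotes a topological link type in $S^3$, and $\T$ denotes a transverse link in $(S^3,\xi_{std})$. Every transverse link is represented by a closed braid, and its self-linking number $sl(\T)$ is the exponent sum minus the number of strands \cite{Be}. A \emph{stabilization} of $\T$ means a negative braid stabilization. It lowers $sl$ by two.

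We write $SL(\K)$ for the maximal self-linking number of $\K$, and $\chi(\K)$ for the maximal Euler characteristic of a Seifert surface. As in \cite{HIK}, the \emph{defects} of the Bennequin inequality are
\[
\delta_3(\T)=\tfrac12(-\chi(\K)-sl(\T)),\qquad
\delta_3(\K)=\tfrac12(-\chi(\K)-SL(\K)).
\]
A braid is \emph{strongly quasipositive} if it is a product of band generators
\[
\sigma_{i,j}=(\sigma_{j-1}\cdots\sigma_{i+1})\sigma_i(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}.
\]
The closure $\T$ of such a braid has $\delta_3(\T)=0$.

A contact manifold is \emph{universally tight} if its universal cover is tight. This property passes to covering spaces and to $\pi_1$-injective submanifolds of codimension zero.

\begin{definition}[Contact branched cover {\cite{Go,HKP}}]\label{def:cover}
Let $p:\Sigma_n(\T)\to S^3$ be the $n$-fold cyclic branched cover for which every positive meridian of $\T$ maps to $1\in\Z/n$. Near a component of $\T$, choose coordinates $(s,re^{i\phi})\in S^1\times D^2$ and a contact form with $\alpha=ds+r^2d\phi$. The covering has the form
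\[
p(s,w)=(s,e^{ims}w^n),\qquad w=\rho e^{i\psi},
\]
for some integer $m$. Add to $p^*\alpha$ the form $\varepsilon f(\rho)\rho^2d\psi$ near each component, where $f$ is a cutoff function equal to one near $0$ and $\varepsilon>0$ is small. The kernel is a contact structure $\xi_n(\T)$. Up to contactomorphism it depends only on the transverse isotopy class of $\T$.
\end{definition}

\subsection{Branched covers and flypes}

Following Plamenevskaya's study of double covers \cite{Pl}, Harvey, Kawamuro and Plamenevskaya posed the following problem.

\begin{question}\label{q:HKP}\cite{HKP}
Fix $n\geq2$. If two transverse knots have the same topological type and the same self-linking number, are their $n$-fold cyclic branched covers contactomorphic?
\end{question}

The evidence in \cite{Pl,HKP} pointed to the answer ``Yes''. The homotopy invariants of $\xi_n(\T)$ computed there depend only on the classical invariants of $\T$, and many transversely non-simple pairs were shown to have contactomorphic covers. We will use the following results.

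\begin{theorem}\label{thm:HKP}\cite[Theorem 1.3, Section 3, Theorem 5.9]{HKP}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] If $\T$ is the closure of a quasipositive braid, then $\xi_n(\T)$ is Stein fillable.
\item[(ii)] If $\T$ is a stabilization, then $\xi_n(\T)$ is overtwisted.
\item[(iii)] Multiplying a braid by $\sigma_i$ changes the contact $n$-fold cover of its closure by $n-1$ Legendrian surgeries.
\item[(iv)] A negative flype preserves the contact double branched cover.
\end{enumerate}
\end{theorem}

Here a \emph{negative flype} replaces $\sigma_1^{-1}v\sigma_1^mw$ by $\sigma_1^mv\sigma_1^{-1}w$, where $v$ and $w$ do not involve $\sigma_1$. Negative flypes and transverse isotopies generate \emph{flype equivalence}. Lipshitz, Ng and Sarkar \cite{LNS} observed that this relation accounts for many of the known transversely non-simple examples.

Hamer, Ito and Kawamuro \cite[Proposition 5.6]{HIK} turned (iv) into an obstruction: a braid with a tight double cover cannot be flype equivalent to one with an overtwisted double cover. They applied it to quasipositive links under the hypothesis that all representatives with maximal self-linking number are flype equivalent. This obstruction motivates our interest in Question~\ref{q:HKP}.

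\subsection{Summary of results}

The first theorem answers Question~\ref{q:HKP}. To our knowledge, no negative answer was known for any $n$.

\begin{theorem}\label{thm:A}
For every $d\geq1$ there are infinitely many hyperbolic knot types $\K$ having transverse representatives $\T$ and $\T'$ with the following properties.
\begin{enumerate}
\item[(i)] $sl(\T)=sl(\T')$ and $\delta_3(\T)\geq\delta_3(\K)+d$.
\item[(ii)] For every $n\geq2$, $\xi_n(\T)$ is tight and $\xi_n(\T')$ is overtwisted.
\end{enumerate}
\end{theorem}

In particular, $\T$ does not destabilize, although its self-linking number is at least $2d$ below the maximum. Non-destabilizable transverse knots with arbitrarily large gap were found among cables of torus knots by Etnyre, LaFountain and Tosun \cite{ELT}.

The covers remain effective when the Bennequin inequality is sharp. Let $\K_0$ be the $(2,1)$-cable of the twist knot $7_2$, taken with its strongly quasipositive chirality.

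\begin{theorem}\label{thm:B}
For every $N\geq1$, the connected sum of $N$ copies of $\K_0$ has $N+1$ transverse representatives with the following properties.
\begin{enumerate}
\item[(i)] Each is the closure of a strongly quasipositive braid. Hence each has $\delta_3=0$, and its cyclic branched covers are Stein fillable.
\item[(ii)] For every $n\geq2$, their $n$-fold cyclic branched covers are pairwise non-contactomorphic.
\end{enumerate}
\end{theorem}

Combining these theorems with Theorem~\ref{thm:HKP}(iv) gives:

\begin{corollary}
Transverse knots with the same hyperbolic knot type and the same self-linking number need not be flype equivalent. Moreover, a strongly quasipositive knot type can have arbitrarily many flype equivalence classes of maximal self-linking number. In particular, the hypothesis of \cite[Proposition 5.6]{HIK} fails for $\K_0$.
\end{corollary}

Theorem~\ref{thm:A} is proved in three steps. In Section~\ref{sec:links} we find a five-component link whose self-linking number is not maximal and whose covers are all tight. In Section~\ref{sec:bands} we show that a sufficiently twisted band is a positive band for any given transverse representative. In Section~\ref{sec:A} we use such bands to join the components, retaining both the tightness and the excess defect. Theorem~\ref{thm:B} is proved in Section~\ref{sec:B}.

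\section{Links with tight branched covers}\label{sec:links}

Regard $S^3$ as the unit sphere in $\C^2$, with $z_j=r_je^{i\theta_j}$ and contact form $\alpha=r_1^2d\theta_1+r_2^2d\theta_2$. Fix $k\geq2$. The vector field
\[
X=\partial_{\theta_1}-k\,\partial_{\theta_2}
\]
generates a circle action preserving $\alpha$. The orbit $\{z_1=0\}$ has stabilizer $\Z/k$. All other orbits are \emph{regular}, that is, they have trivial stabilizer. The orbit space is a sphere $S$ with one cone point of order $k$.

The function $\alpha(X)=r_1^2-kr_2^2$ descends to $S$. Its zero set is a circle that separates $S$ into open disks $D_+$ and $D_-$, on which the function is positive and negative respectively. The cone point lies in $D_-$.

\begin{definition}
Let $\T(a,b)$ be the transverse link consisting of $a$ regular orbits over $D_+$, oriented by $X$, and $b$ regular orbits over $D_-$, oriented by $-X$.
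\end{definition}

These are negative torus links with mixed orientations. For the Legendrian theory of torus links see \cite{DET}. The main result of this section is the following.

\begin{proposition}\label{prop:links}
Let $a,b\geq2$.
\begin{enumerate}
\item[(i)] $\T(a,b)$ and $\T(b,a)$ have the same oriented topological type.
\item[(ii)] $sl(\T(a,b))-sl(\T(b,a))=2(k-1)(a-b)$.
\item[(iii)] $\xi_n(\T(a,b))$ is universally tight for every $n\geq2$.
\end{enumerate}
\end{proposition}

For (iii) we need a theorem of Giroux and a lemma on lifting circle actions.

\begin{theorem}\label{thm:Giroux}\cite[Proposition 4.1]{Gi}
Let $\xi$ be an invariant cooriented contact structure on a principal circle bundle over a closed oriented surface $F\neq S^2$. Let $\Gamma\subset F$ be the multicurve over which the fibers are tangent to $\xi$. If no component of $F\setminus\Gamma$ is a disk, then $\xi$ is universally tight.
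\end{theorem}

\begin{lemma}\label{lem:invariant}
Suppose that a circle action without fixed points on $S^3$, or on a solid torus in $S^3$, preserves $\xi_{std}$. Let $\T$ be a transverse union of regular orbits. Then the action lifts to a periodic flow without fixed points in the $n$-fold cyclic branched cover, and $\xi_n(\T)$ can be chosen invariant under this flow.
\end{lemma}

\begin{proof}
Let $X$ generate the action, and choose an invariant contact form with $\alpha(X)=\pm1$ near $\T$. A component of $\T$ has an invariant neighborhood $S^1\times D^2$ on which $X=\pm\partial_s$ and $\alpha=ds+\lambda$, where $d\lambda$ is an area form on $D^2$. By Darboux's theorem on the disk, followed by adding a function on the disk to $s$, we may assume that $\lambda=r^2d\phi$.

In the coordinates of Definition~\ref{def:cover}, the field $\partial_s$ lifts to $\partial_s-\frac mn\partial_\psi$. This field is smooth and nonzero along the branch locus, and it preserves both $p^*\alpha$ and $f(\rho)\rho^2d\psi$. After one period of the original action the lifted flow is a deck transformation, so the lifted flow is periodic.
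\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:links}]
(i) Complex conjugation of both coordinates lies in $SO(4)$ and sends $X$ to $-X$. It takes $\T(a,b)$ to a union of $b$ regular orbits oriented by $X$ and $a$ regular orbits oriented by $-X$. Any two links of this description are isotopic, since we can move the corresponding points of $S$ in the complement of the cone point. The link $\T(b,a)$ is one of them.

(ii) A component over $D_+$ is a closed $1$-braid with respect to $\theta_1$, so it has $sl=-1$. A component over $D_-$ is the closure of $(\sigma_1\cdots\sigma_{k-1})^{-1}$ with respect to $\theta_2$, so it has $sl=-(2k-1)$. Therefore
\[
sl(\T(a,b))=-a-(2k-1)b+2\ell,
\]
where $\ell$ is the sum of the pairwise linking numbers. By (i), $\ell$ is the same for $\T(b,a)$. Subtracting gives (ii).

(iii) By Lemma~\ref{lem:invariant}, $Y=\Sigma_n(\T(a,b))$ is Seifert fibered by the orbits of a flow preserving $\xi_n$. Let $O$ be the orbifold obtained from $S$ by declaring the $a+b$ points under the link to be cone points of order $n$. A small disk transverse to the flow in $Y$ maps to $S$ with degree $n$ at a branch orbit, with degree $k$ over the original cone point, and with degree one elsewhere. Thus the base orbifold of $Y$ is an orbifold cover of $O$.

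As suborbifolds of $O$, the two disks satisfy
\begin{equation}\label{eq:euler}
\begin{aligned}
\chi^{orb}(D_+)&=1-a\left(1-\tfrac1n\right)\leq0,\\
\chi^{orb}(D_-)&=\tfrac1k-b\left(1-\tfrac1n\right)<0.
\end{aligned}
\end{equation}
Hence the base orbifold of $Y$ has negative Euler characteristic and is finitely covered by a closed oriented surface $F$ of genus at least two \cite{Sc}. Pulling back the Seifert fibration gives a finite unbranched cover $V\to Y$. The manifold $V$ is a principal circle bundle over $F$, and the lifted contact structure is invariant.

The branch orbits are transverse to $\xi_n$. So the multicurve $\Gamma\subset F$ is the preimage of the circle separating $D_+$ from $D_-$. Every component of $F\setminus\Gamma$ is a finite orbifold cover of $D_+$ or $D_-$, and by \eqref{eq:euler} it is not a disk. Theorem~\ref{thm:Giroux} shows that the universal cover of $V$, which is also that of $Y$, is tight.
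\end{proof}

\begin{remark}
The link $\T(2,3)$ has the same total self-linking number as a $(k-1)$-fold stabilization of $\T(3,2)$. For links, however, the self-linking numbers of the individual components are also classical invariants. Joining the components will remove this extra information.
\end{remark}

\section{Positive bands and Legendrian arcs}\label{sec:bands}

\begin{definition}
A transverse link $\T'$ is obtained from $\T$ by \emph{adding a positive band} if there is a braid $\beta$ such that $\T$ and $\T'$ are transversely isotopic to the closures of $\beta$ and $\beta\sigma_1$ respectively.
\end{definition}

Since $\beta$ may be conjugated, this includes the insertion of any conjugate of $\sigma_1$.

\begin{lemma}\label{lem:tight}
Suppose that $\T'$ is obtained from $\T$ by adding a positive band. Then $sl(\T')=sl(\T)+1$. If $\xi_n(\T)$ is tight, then so is $\xi_n(\T')$.
\end{lemma}

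\begin{proof}
The exponent sum increases by one. The second assertion follows from Theorem~\ref{thm:HKP}(iii) and Wand's theorem \cite{Wa} that Legendrian surgery on a closed tight contact $3$-manifold preserves tightness.
\end{proof}

Let $L$ be a link and let $\gamma$ be an embedded arc meeting $L$ exactly in its endpoints. The bands with core $\gamma$ that are compatible with the orientation of $L$ differ by full twists. Fix one such band. Let $L(\gamma,j)$ be the link obtained by surgery along it after inserting $j$ left-handed full twists.

In \cite[Theorem 6.4]{HIK}, a surface is braided without changing its bands. We need a transverse statement of the same kind, in which we allow extra twisting of the band but keep the transverse type of the link fixed.

\begin{proposition}\label{prop:band}
Let $\T$ be a transverse link and let $\gamma$ be an arc as above. For every sufficiently large $j$, one can add a positive band to $\T$ so that the result has topological type $\T(\gamma,j)$.
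\end{proposition}

We first recall Bennequin's braiding procedure; see \cite{Be} and \cite[Section 3]{OSh}. Work in $\R^3$ with contact form $dz+r^2d\theta$, and let $\T$ be a generic transverse link disjoint from the $z$-axis. Call a point of $\T$ \emph{bad} if $d\theta\leq0$ on its positive tangent vector. The \emph{shadow} is the union of the horizontal radial segments joining bad points to the axis. The procedure first subdivides the bad arcs by $C^0$-small wrinkles and then pulls each piece along its shadow and across the axis. It gives a transverse isotopy from $\T$ to a closed braid, supported in any prescribed neighborhood of the union of the axis and the shadow.

\begin{proof}[Proof of Proposition~\ref{prop:band}]
Isotope $\gamma$ relative to its endpoints, with its interior disjoint from $\T$, to a Legendrian arc. Choose a vector field $\nu$ along $\gamma$ that is positively transverse to $\xi_{std}$ and agrees with the positive tangent of $\T$ at both ends. It is unique up to homotopy.

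The strip along $\gamma$ in the direction of $\nu$ becomes an orientation-compatible band after a half twist. We choose the handedness of this half twist so that surgery between two parallel strands produces a positive crossing, and call the result the \emph{contact band} of $\gamma$. A Legendrian stabilization in the interior of $\gamma$ preserves its smooth isotopy class and adds one left-handed full twist to $\nu$. Hence, for every sufficiently large $j$, we can choose $\gamma$ so that surgery along its contact band gives $\T(\gamma,j)$.

Any two embedded Legendrian arcs are related by an ambient contact isotopy. We may therefore assume that $\T\subset\R^3$ and
\[
\gamma=\{1\leq r\leq2,\ \theta=0,\ z=0\}.
\]
At each endpoint, both $\partial_\theta$ and the tangent of $\T$ lie in the open half-space of positively transverse vectors. This half-space is convex and contains no vector tangent to $\gamma$. Thus a transverse isotopy supported near the endpoints, meeting $\gamma$ only at those points, makes $\T$ tangent to $\partial_\theta$ there. After a small perturbation, $\T$ misses the axis and meets the ray $\{\theta=0,\ z=0\}$ only in $\partial\gamma$.

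This ray contains no bad point, so $\gamma$ is disjoint from the shadow. Bennequin's procedure now makes $\T$ a closed braid while fixing a neighborhood of $\gamma$. The arc $\gamma$ lies in a page and joins two strands, and we may take $\nu=\partial_\theta$. Surgery along the contact band therefore inserts the positive half twist about $\gamma$, which is a conjugate of $\sigma_1$.
\end{proof}

\section{Knots with $\delta_3(\T)>\delta_3(\K)$}\label{sec:A}

In this section we prove Theorem~\ref{thm:A}. Hyperbolicity comes from the following standard application of results of Myers.

\begin{lemma}\label{lem:hyperbolic}
For every two-component link $L$ there is an arc $\gamma$ joining its components such that $L(\gamma,j)$ is hyperbolic for all sufficiently large $j$. These knots represent infinitely many knot types.
\end{lemma}

\begin{proof}
A compact orientable $3$-manifold with nonempty boundary is \emph{excellent} if it is irreducible, boundary-irreducible, atoroidal, anannular, and not a ball. We use two facts from \cite[Theorem 1.1 and Lemma 2.1]{My}.
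\begin{itemize}
\item In a compact connected orientable $3$-manifold without sphere boundary components, every proper arc is homotopic relative to its endpoints to an arc with excellent exterior.
\item Suppose that cutting $M$ along a two-sided proper surface $P$ gives an excellent manifold $M'$. If each component of $P$ has negative Euler characteristic, and the two copies of $P$ and their complement in $\partial M'$ are incompressible in $M'$, then $M$ is excellent.
\end{itemize}
By the first fact, choose $\gamma$ so that the exterior $M'$ of $L\cup\gamma$ is excellent. Let $c$ be a small circle around the band, and let $M$ be the exterior of $L(\gamma,0)\cup c$. The disk bounded by $c$ meets $M$ in a pair of pants $P$, and cutting $M$ along $P$ gives $M'$. The genus two surface $\partial M'$ consists of the two copies of $P$ and three annuli with essential cores. Since $\partial M'$ is incompressible, so are these subsurfaces. By the second fact, $M$ is excellent.

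By Thurston's hyperbolization theorem, $M$ is hyperbolic. The exteriors of the knots $L(\gamma,j)$ are obtained by distinct Dehn fillings along $c$. By the hyperbolic Dehn surgery theorem they are hyperbolic for large $j$, with volumes less than $\operatorname{vol}(M)$ and converging to it \cite{Th}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Call a pair $(\T^-,\T^+)$ of transverse links \emph{good} if
\begin{itemize}
\item $\T^-$ and $\T^+$ have the same oriented topological type,
\item $sl(\T^+)=sl(\T^-)+2d$, and
\item $\xi_n(\T^-)$ is tight for every $n\geq2$.
\end{itemize}
By Proposition~\ref{prop:links} with $k=d+1$, the pair $(\T(2,3),\T(3,2))$ is good.

Suppose that $(\T^-,\T^+)$ is good and that $\gamma$ joins two components of $\T^-$. An orientation-preserving diffeomorphism of $S^3$ taking $\T^-$ to $\T^+$ carries $\gamma$ and its bands to an arc and bands on $\T^+$. For all sufficiently large $j$, Proposition~\ref{prop:band} applies to both links. We can thus add a positive band to each so that both results have type $\T^-(\gamma,j)$. By Lemma~\ref{lem:tight} the new pair is good, and its links have one component fewer.

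Doing this three times gives a good pair of two-component links. Do it once more, with the arc of Lemma~\ref{lem:hyperbolic}. We obtain good pairs $(\T,\T^+)$ in infinitely many hyperbolic knot types $\K$.

Let $\T'$ be the $d$-fold stabilization of $\T^+$. Then $sl(\T')=sl(\T)\leq SL(\K)-2d$, which proves (i). Every $\xi_n(\T)$ is tight because the pair is good, and every $\xi_n(\T')$ is overtwisted by Theorem~\ref{thm:HKP}(ii).
\end{proof}

\section{Knots with $\delta_3=0$}\label{sec:B}

Theorem~\ref{thm:B} will follow from the next proposition by taking connected sums.

\begin{proposition}\label{prop:pair}
The knot type $\K_0$ has transverse representatives $\T_1$ and $\T_2$, both closures of strongly quasipositive braids, such that for every $n\geq2$:
\begin{enumerate}
\item[(i)] $\Sigma_n(\T_1)\cong\Sigma_n(\T_2)$ is irreducible and contains an incompressible torus;
\item[(ii)] $\xi_n(\T_1)$ is universally tight and $\xi_n(\T_2)$ is not.
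\end{enumerate}
\end{proposition}

We use Colin's gluing theorems. A dividing set is called \emph{boundary-parallel} if each component is an arc cutting off a half-disk that contains no other component.

\begin{theorem}\label{thm:Colin}\cite{Co}, see also \cite{HKM}.
Let $(M,\xi)$ be an oriented contact $3$-manifold and $F\subset M$ an incompressible surface. Assume one of the following.
\begin{enumerate}
\item[(a)] $F$ is a pre-Lagrangian torus.
\item[(b)] $M$ is compact and irreducible with convex boundary, and $F$ is a properly embedded convex surface with nonempty Legendrian boundary and boundary-parallel dividing set.
\end{enumerate}
If every component of $M$ cut along $F$ is universally tight, then so is $(M,\xi)$.
\end{theorem}

\subsection{Two transverse twist knots}

Recall that a Legendrian graph $G$ has a \emph{ribbon} $R$: a thin surface with spine $G$, tangent to $\xi_{std}$ along $G$, whose boundary is transverse. The graph has a standard neighborhood $N(G)$ whose convex boundary consists of two copies of $R$ joined along the dividing set $\partial R$. The transverse link $\partial R$ is the closure of a strongly quasipositive braid whose Bennequin surface is isotopic to $R$ \cite{BI,Ha}. In particular, $R$ has maximal Euler characteristic and is incompressible.

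Let $\Lambda_1$ and $\Lambda_2$ be Legendrian unknots with
\[
tb(\Lambda_1)=tb(\Lambda_2)=-3,\qquad rot(\Lambda_1)=2,\qquad rot(\Lambda_2)=0.
\]
The exterior $E_i$ of a standard neighborhood of $\Lambda_i$ is a solid torus. With this boundary condition there are three tight contact structures, whose relative Euler classes on a meridian disk are $-2$, $0$ and $2$. Exactly those with Euler class $\pm2$ are universally tight \cite[Theorem 2.3 and Proposition 5.1]{Ho}. The Euler class of $E_i$ is $\pm rot(\Lambda_i)$. Thus $E_1$ is universally tight and $E_2$ is not. Taking smaller and smaller neighborhoods shows that $S^3\setminus\Lambda_1$ is universally tight.

Identify the standard neighborhoods of $\Lambda_1$ and $\Lambda_2$ by a contactomorphism. Inside them choose corresponding Darboux charts, with contact form $dz-y\,dx$, in which $\Lambda_i$ is the $y$-axis. Let $\mu$ be a small Legendrian unknot whose front is the standard two-cusped eye with lowest point at the origin. Put $G_i=\Lambda_i\cup\mu$. Let $R_i$ be its ribbon and let $C_i=\partial R_i$.

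The surface $R_i$ is the plumbing of an unknotted annulus of framing $-3$ and a positive Hopf band. Hence $C_1$ and $C_2$ both have the topological type of the strongly quasipositive twist knot $7_2$. This knot type is known to be transversely non-simple \cite{OS}. Let $N_i$ be a thin standard neighborhood of $C_i$, and let $M_i$ be the closure of its complement.

\begin{lemma}\label{lem:exterior}
$M_1$ is universally tight and $M_2$ is not.
\end{lemma}

The second half of the proof adapts the argument of Etnyre and Vela-Vick for the binding of an open book \cite{EV}.

\begin{proof}
The composite $E_2\subset S^3\setminus R_2\subset S^3\setminus\Lambda_2$ is a homotopy equivalence, so the first inclusion is $\pi_1$-injective. Since $R_2$ is incompressible, $E_2$ is also $\pi_1$-injective in $M_2$. Therefore $M_2$ is not universally tight.

Next we show that $S^3\setminus G_1$ is universally tight. The plumbed Hopf band gives a product disk $D$ in the exterior of $N(G_1)$. Its boundary meets the dividing set twice, and the union of $N(G_1)$ with a neighborhood of $D$ is a regular neighborhood of $\Lambda_1$. Make $D$ convex with Legendrian boundary. By tightness its dividing set is a single arc. Cutting along $D$ gives a submanifold of $S^3\setminus\Lambda_1$ whose inclusion is a homotopy equivalence, so this submanifold is universally tight. By Theorem~\ref{thm:Colin}(b), so is the exterior of $N(G_1)$. As $N(G_1)$ can be arbitrarily small, $S^3\setminus G_1$ is universally tight.

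The positive region of $\partial N(G_1)$ contains a Reeb translate $G'$ of $G_1$. On $\partial N(G_1)$, take a curve $L$ in a collar of the dividing curve $C_1$, isotopic to $C_1$ and crossing it twice. Legendrian realize $L$ by a modification in this collar. Then $L$ bounds a convex surface $F\supset G'$, isotopic to $R_1$, whose dividing set is one arc cutting off a negative half-disk. The positive transverse push-off of $L$ is the boundary of a ribbon of $G'$, and so is transversely isotopic to $C_1$. Each negative stabilization of $L$ adds one more negative half-disk to $F$ and leaves $G'$ unchanged.

The solid torus $N_1$ has a core that is a Legendrian approximation of $C_1$. Any two Legendrian approximations of a transverse knot have a common negative stabilization \cite{EFM}. After stabilizing $L$ and applying an ambient contact isotopy to $(L,F,G')$, we may therefore assume that $L$ is a core of $N_1$.

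Let $M$ be the exterior of a small standard neighborhood of $L$. The surface $F\cap M$ is incompressible and has boundary-parallel dividing set. Cutting $M$ along it gives a submanifold of $S^3\setminus G'$ whose inclusion is a homotopy equivalence. Since $G'$ is contact isotopic to $G_1$, this submanifold is universally tight. By Theorem~\ref{thm:Colin}(b), $M$ is universally tight, and hence so is its deformation retract $M_1$.
\end{proof}

\subsection{Cables and connected sums}

Choose coordinates $(s,re^{i\phi})$ on $N_i$ in which the contact form is $ds+r^2d\phi$ and the $s$-curves give the Seifert framing. The field
\[
Z=2\partial_s+\partial_\phi
\]
generates a circle action that preserves the contact form and is positively transverse to the contact planes. Let $\T_i$ be a regular orbit close to $C_i$. It is a transverse knot of type $\K_0$.

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
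Represent $C_i$ by a strongly quasipositive braid. Replacing each letter $\sigma_{u,v}$ by $\sigma_{2u-1,2v-1}\sigma_{2u,2v}$ gives the boundary of two parallel copies of its Bennequin surface, that is, the $0$-framed $2$-copy of $C_i$. Appending $\sigma_1$ gives a strongly quasipositive braid whose closure is the $(2,1)$-cable. We may take this closure to be a $2$-braid in $N_i$ that is $C^1$-close to the core. Braid isotopies sufficiently close to the core are transverse isotopies, so it represents $\T_i$.

Let $P_i$ be the preimage of $N_i$ in $\Sigma_n(\T_i)$. By Lemma~\ref{lem:invariant}, $P_i$ is Seifert fibered by a flow that preserves $\xi_n(\T_i)$ and is transverse to it. As in the proof of Proposition~\ref{prop:links}, its base orbifold covers a disk with two cone points, of orders $2$ and $n$. This disk has Euler characteristic $\frac1n-\frac12\leq0$. Therefore $P_i$ is irreducible and has incompressible boundary. The remaining pieces of $\Sigma_n(\T_i)$ are finite covers of $M_i$, the exterior of a nontrivial knot. They too are irreducible with incompressible boundary. This proves (i) and shows that every piece is $\pi_1$-injective.

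By Lemma~\ref{lem:exterior}, a piece covering $M_2$ is not universally tight. Hence $\xi_n(\T_2)$ is not universally tight.

The universal cover of the interior of $P_1$ is $\R^2\times\R$, with the flow acting by translation in the last coordinate $t$. The lifted contact structure is $\ker(dt+\lambda)$, where $d\lambda$ is an area form on $\R^2$. By Moser's theorem, each compact disk in $(\R^2,d\lambda)$ has an area-preserving embedding in the standard plane. After adding a function on the disk to $t$, this gives a contact embedding of the region above the disk in the standard $\R^3$. Thus $P_1$ is universally tight.

The pieces covering $M_1$ are universally tight by Lemma~\ref{lem:exterior}. The tori between the pieces are incompressible, and they are pre-Lagrangian because they cover $\partial N_1$. Applying Theorem~\ref{thm:Colin}(a) to them one at a time shows that $\xi_n(\T_1)$ is universally tight.
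\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $0\leq j\leq N$, let $\T^{(j)}$ be the braid connected sum of $j$ copies of $\T_1$ and $N-j$ copies of $\T_2$. It is the closure of a strongly quasipositive braid. Together with Theorem~\ref{thm:HKP}(i), this proves (i).

The open book of the branched cover of a braid connected sum is the boundary connected sum of the open books of the summands. So $(\Sigma_n(\T^{(j)}),\xi_n(\T^{(j)}))$ is the contact connected sum of their covers. By Proposition~\ref{prop:pair}, these are its prime summands, and exactly $j$ of them are universally tight. The prime summands of a closed tight contact $3$-manifold are unique up to order and contactomorphism \cite{DG}. Hence the cover determines $j$, which proves (ii).
\end{proof}

Our argument establishes tightness, but not fillability, of the covers in Theorem~\ref{thm:A}. We leave the following open.

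\begin{question}
If $\xi_2(\T)$ is symplectically fillable, must $\T$ have maximal self-linking number in its knot type?
\end{question}

\begin{thebibliography}{HKM}

\bibitem[BI]{BI} S. Baader and M. Ishikawa, \emph{Legendrian graphs and quasipositive diagrams}, Ann. Fac. Sci. Toulouse Math. 18 (2009).

\bibitem[Be]{Be} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983).

\bibitem[Co]{Co} V. Colin, \emph{Recollement de vari\'et\'es de contact tendues}, Bull. Soc. Math. France 127 (1999).

\bibitem[DET]{DET} J. Dalton, J. Etnyre and L. Traynor, \emph{Legendrian torus and cable links}, J. Symplectic Geom. 22 (2024).

\bibitem[DG]{DG} F. Ding and H. Geiges, \emph{A unique decomposition theorem for tight contact 3-manifolds}, Enseign. Math. 53 (2007).

\bibitem[EFM]{EFM} J. Epstein, D. Fuchs and M. Meyer, \emph{Chekanov--Eliashberg invariants and transverse approximations of Legendrian knots}, Pacific J. Math. 201 (2001).

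\bibitem[ELT]{ELT} J. Etnyre, D. LaFountain and B. Tosun, \emph{Legendrian and transverse cables of positive torus knots}, Geom. Topol. 16 (2012).

\bibitem[EV]{EV} J. Etnyre and D. S. Vela-Vick, \emph{Torsion and open book decompositions}, Int. Math. Res. Not. (2010).

\bibitem[Gi]{Gi} E. Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001).

\bibitem[Go]{Go} J. Gonzalo, \emph{Branched covers and contact structures}, Proc. Amer. Math. Soc. 101 (1987).

\bibitem[HIK]{HIK} J. Hamer, T. Ito and K. Kawamuro, \emph{Positivities of knots and links and the defect of Bennequin inequality}, arXiv:1809.10836.

\bibitem[HKP]{HKP} S. Harvey, K. Kawamuro and O. Plamenevskaya, \emph{On transverse knots and branched covers}, Int. Math. Res. Not. (2009).

\bibitem[Ha]{Ha} K. Hayden, \emph{Legendrian ribbons and strongly quasipositive links in an open book}, J. Math. Pures Appl. 152 (2021).

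\bibitem[Ho]{Ho} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

\bibitem[HKM]{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{Convex decomposition theory}, Int. Math. Res. Not. (2002).

\bibitem[LNS]{LNS} R. Lipshitz, L. Ng and S. Sarkar, \emph{On transverse invariants from Khovanov homology}, Quantum Topol. 6 (2015).

\bibitem[My]{My} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993).

\bibitem[OSh]{OSh} S. Orevkov and V. Shevchishin, \emph{Markov theorem for transversal links}, J. Knot Theory Ramifications 12 (2003).

\bibitem[OS]{OS} P. Ozsv\'ath and A. Stipsicz, \emph{Contact surgeries and the transverse invariant in knot Floer homology}, J. Inst. Math. Jussieu 9 (2010).

\bibitem[Pl]{Pl} O. Plamenevskaya, \emph{Transverse knots, branched double covers and Heegaard Floer contact invariants}, J. Symplectic Geom. 4 (2006).

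\bibitem[Sc]{Sc} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. 15 (1983).

\bibitem[Th]{Th} W. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982).

\bibitem[Wa]{Wa} A. Wand, \emph{Tightness is preserved by Legendrian surgery}, Ann. of Math. 182 (2015).

\end{thebibliography}

\end{document}
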